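\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathrm{D}^b_{\mathrm{fg}}(\mathrm{Mod}_A)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Cone}{Cone}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
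\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title[GL-algebras generated in degree one]{GL-algebras generated in degree one in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the polynomial ring on $d$ infinite rows of variables over an infinite field of characteristic $p>0$, with $\GL_\infty$ acting on each row. For every $d$, we classify the $\GL$-prime ideals of $A$, give generators and a semi-orthogonal decomposition for the derived category of equivariant modules, and locate the nonzero entries of every Betti table up to bounded error. In particular, regularity and projective dimension are linear in the number of columns up to bounded error.

The error cannot be removed. The examples showing this disprove the Le--Nagel--Nguyen--R\"omer conjectures on regularity and projective dimension of symmetric ideals, in every characteristic.
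\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a vector space of dimension $d\ge1$ over an infinite field $k$, let $\bV=k^\infty$, and put $A=\Sym(E\otimes\bV)$. By an $A$-module we mean a module object for $A$ among polynomial representations of $\GL=\GL_\infty$. In characteristic zero, Sam and Snowden determined the structure of these modules for $d=1$ in \cite{SS1} and for all $d$ in \cite{SS2}. In characteristic $p$, Ganapathy \cite{G1,G2} treated $d=1$. He left $d\ge2$ open, noting that even the $\GL$-prime ideals were unknown for $d=p=2$.

This paper treats all $d$. Except in Theorem~\ref{D} and its proof, $k$ has characteristic $p>0$.

\subsection{The $\GL$-spectrum of $A$}
A proper $\GL$-stable ideal $\fp$ is \emph{$\GL$-prime} if, whenever it contains a product of two $\GL$-stable ideals, it contains one of them. A \emph{type} is a sequence $\bq=(q_1\le\dots\le q_d)$ with entries in $\{1,p,p^2,\dots,\infty\}$. For a basis $z_1,\dots,z_d$ of $E$, consider the algebra
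\[
k[z_1,\dots,z_d]/(z_1^{q_1},\dots,z_d^{q_d}),\qquad\text{where }z^\infty=0.
\]
It is the coordinate ring of a subgroup scheme of $E^*$. These subgroups are parametrized by a smooth projective variety $Y_\bq$, defined in \S\ref{ss:flags}. It carries a sheaf of $\GL$-algebras $\cA$, a quotient of $\cO\otimes A$, whose fibres are the infinite tensor powers of these coordinate rings. For a scheme point $y$, let $\fp_y$ be the kernel of $A\to\cA\otimes\kappa(y)$.

\begin{mainthm}[$\GL$-spectrum]\label{A}
The map $y\mapsto\fp_y$ is a bijection from $\bigsqcup_\bq Y_\bq$ to the set of $\GL$-prime ideals of $A$.
\end{mainthm}

For $d=1$ each $Y_\bq$ is a point, and we recover \cite[Theorem A]{G1}.

\subsection{Equivariant modules}
For a coherent sheaf $\cF$ on $Y_\bq$, put $\Phi_\bq(\cF)=\mathrm R\Gamma(Y_\bq,\cF\otimes\cA)$. Let $\cT_\bq$ be the triangulated subcategory of $\Db$ generated by the objects $\Phi_\bq(\cF)\otimes L$, with $L$ an irreducible polynomial representation. Order the types lexicographically.

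\begin{mainthm}[Generators for the derived category]\label{B}\leavevmode
\begin{enumerate}
\item[(a)] The modules $A/\fp\otimes L$, with $\fp$ a $\GL$-prime and $L$ irreducible, generate $\Db$ as a triangulated category.
\item[(b)] The categories $\cT_\bq$ form a semi-orthogonal decomposition of $\Db$. That is, they generate it, and $\Hom(\cT_{\bq'},\cT_\bq)=0$ for $\bq'<\bq$.
\end{enumerate}
\end{mainthm}

For $d=1$, part (a) is the main theorem of \cite{G1} and part (b) is the main theorem of \cite{G2}. By (b), each object $M$ has a functorial finite filtration with pieces $M_\bq\in\cT_\bq$. We write $\type(M)$ for the finite set of $\bq$ with $M_\bq\ne0$.

\subsection{Resolutions}
Evaluating $M$ on $k^n$ gives a graded module $M\{n\}$ over the polynomial ring $A\{n\}$ in $dn$ variables. Put
\[
\beta_n(M)=\{(i,j):\Tor_i^{A\{n\}}(M\{n\},k)_j\ne0\},\qquad
\Pi_\bq=\sum_{q_a<\infty}[0,1]\cdot(1,q_a)\subset\mathbf R^2.
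\]
Thus $\Pi_\bq$ is a Minkowski sum of segments.

\begin{mainthm}[Shape of the Betti table]\label{C}
Let $M$ be a nonzero finitely generated $A$-module. The Hausdorff distance between $\beta_n(M)$ and $\bigcup_{\bq\in\type(M)}n\Pi_\bq$ stays bounded as $n\to\infty$. In particular,
\begin{align*}
\reg M\{n\}&=n\max_{\bq\in\type(M)}\sum_{q_a<\infty}(q_a-1)+O(1),\\
\pd M\{n\}&=n\max_{\bq\in\type(M)}\#\{a:q_a<\infty\}+O(1).
\end{align*}
\end{mainthm}

So $\bigcup_n\beta_n(M)$ lies on finitely many lines exactly when, in each $\bq\in\type(M)$, all finite entries are equal. This is automatic for $d=1$, which recovers \cite[Theorem C]{G1}.

One would like the error terms to be eventually constant. Le, Nagel, Nguyen and R\"omer conjectured much more. Let $I\subset k[x_{a,b}:1\le a\le c,\ b\ge1]$ be a homogeneous ideal stable under permutations of the index $b$, and let $I_n$ be its intersection with $R_n=k[x_{a,b}:b\le n]$. Their conjectures say that $\reg R_n/I_n$ \cite[Conjecture 1.1]{LNNR1} and $\pd R_n/I_n$ \cite{LNNR2} are eventually linear in $n$. Both are false.

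\begin{mainthm}[Failure of eventual linearity]\label{D}
Let $k$ be an infinite field of any characteristic and let $q\ge2$. Let $u_n=\sum_{i=0}^g\alpha_it_i^n$, where $g\ge1$, $\alpha_i,t_i\in k^\times$ and $u_0\neq0$. Put $\epsilon_n=1$ if $u_n=0$, and $\epsilon_n=0$ otherwise.
\begin{enumerate}
\item[(a)] For some $c$ there is an ideal $I$ as above such that, for all $n\ge1$,
\[
\reg R_n/I_n=(q-1)n+\epsilon_n,\qquad \pd R_n/I_n=(c-1)n-1+\epsilon_n.
\]
If $g=1$ and $q=2$, one can take $c=12$.
\item[(b)] Suppose $q$ is a power of $p=\operatorname{char}k>0$. Then $I$ can be taken $\GL$-stable. Moreover, for every $d\ge3$ there is a finitely generated $A$-module $M$ with $\reg M\{n\}=(q-1)n+\epsilon_n$ and $\pd M\{n\}=(d-1)n-1+\epsilon_n$.
\end{enumerate}
\end{mainthm}

If $t\ne1$ is a root of unity, the sequence $u_n=t^n-t$ makes $\epsilon_n$ periodic and nonconstant. For example, over $\mathbf Q$ the regularity can be $n$ for even $n$ and $n+1$ for odd $n$. If $t$ is transcendental over $\mathbf F_p$, the sequence $t^n+(1-t)^n-1$ (essentially Lech's example \cite{Le}) vanishes exactly at the powers of $p$. The two invariants are then not even eventually quasi-linear. Every infinite field contains a $t$ of one of these two kinds.

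\subsection{Strategy}
In \cite{G1}, Theorem~\ref{B}(a) is deduced from an embedding theorem and a shift theorem. We use neither. Instead, Lemma~\ref{lem:key} maps a proper quotient of $A/\fp\otimes L$ to a module generated in lower degree, with a kernel of smaller support.

The upper bound in Theorem~\ref{C} follows from Theorem~\ref{B}(b). For the lower bound we must rule out cancellation between the pieces $M_\bq$ and within each of them. We do so with difference operators, which isolate one type at a time and enlarge Betti tables by only a bounded amount.

The examples of Theorem~\ref{D} come from families of thickened lines over a curve. Their local cohomology detects the powers of a line bundle of degree zero.

\subsection{Relation to other work}
\subsubsection{Earlier results}
Theorems~\ref{A} and~\ref{B} are modelled on \cite{SS2}, where Grassmannians play the role of the $Y_\bq$. Eventual linearity is known for $A$-modules in characteristic zero \cite{SS2,SS3} and for $d=1$ in characteristic $p$ \cite{G2}. For monomial ideals see \cite{Mu,LN}. Truncated polynomial rings in one row of variables are studied further in \cite{G3,NSY}.

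\subsubsection{Sources of the methods}
Lowering degrees by shifting is Draisma's idea \cite{Dr}. It was adapted to modules by Snowden \cite{Sn} and to characteristic $p$ in \cite{G1}. Our difference operators are variants of those in \cite{LY,G1}. Cutkosky--Srinivas \cite{CS} and Cutkosky--Herzog--Trung \cite{CHT} used line bundles on curves to produce irregular asymptotics for linear systems and for saturated powers of ideals.

\subsubsection{What remains open}
We do not decide whether the error terms of Theorem~\ref{C} are eventually constant when $d=2$. Our examples also leave open the conjectures of \cite{LNNR1,LNNR2} for $c=1$, and their bounded-error form for ideals that are not $\GL$-stable.

\subsection{Notation}
We identify polynomial representations with strict polynomial functors. We write $F\{V\}$ for the value on $V$, and $F\{n\}=F\{k^n\}$. Put $B=\Sym(E)$, so that $A\{n\}=B^{\otimes n}$. For $f\in B^{\otimes m}$ and $g\in B^{\otimes n}$, the tensor product in $B^{\otimes(m+n)}$ is written $f\boxtimes g$. The $\GL$-stable ideal generated by $f$ is $\langle f\rangle$.

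\section{Preliminaries}

\subsection{Shifts}
Put $(\Sh_mM)\{V\}=M\{k^m\oplus V\}$, graded by degree in $V$. This defines an exact endofunctor on $A$-modules. For $f\in A\{m\}$, multiplication by $f$ is a natural transformation $\mu_f\colon\mathrm{id}\to\Sh_m$. If $F$ is a nonzero representation of finite degree, then $\Sh_mF=F\oplus F'$, where $F'$ is the part of positive degree in $k^m$ and $\deg F'<\deg F$. The weight of the new coordinate splits $\Sh_1$ as $\bigoplus_{j\ge0}\Sigma_j$. The $\Sigma_j$ are the Hasse--Schur derivatives of \cite{G1}.

The next lemma is essentially in \cite[\S2]{G1}.

\begin{lemma}\label{lem:disjoint}
The kernel of $\mu_f$ on $M$ is the largest submodule killed by $\langle f\rangle$. A proper $\GL$-stable ideal $\fp$ is $\GL$-prime if and only if $f\boxtimes g\in\fp$ implies $f\in\fp$ or $g\in\fp$.
\end{lemma}
\begin{proof}
The ideal $\langle f\rangle\{V\}$ is generated by the elements $\psi(f)$ for linear maps $\psi\colon k^m\to V$. If $\mu_f(v)=0$, applying $(\psi,\mathrm{id})\colon k^m\oplus V\to V$ gives $\psi(f)v=0$. Conversely, $\mu_f$ vanishes on any module killed by $\langle f\rangle$. The same description of generators gives $\langle f\boxtimes g\rangle=\langle f\rangle\langle g\rangle$, and hence the second claim.
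\end{proof}

\subsection{Finiteness}
Let $\Lambda$ be a noetherian $k$-algebra. By \cite[Theorem 6.15]{NR}, finitely generated FI-modules over the FI-algebra $n\mapsto\Lambda\otimes B^{\otimes n}$ are noetherian. This applies to $\Lambda\otimes A\otimes\bV^{\otimes t}$. Hence finitely generated $\Lambda\otimes A$-modules are noetherian.

\begin{lemma}\label{lem:fg}
Let $X$ be a projective $k$-scheme and $\mathcal M$ a quasi-coherent, locally finitely generated $\cO_X\otimes A$-module. Then each $H^i(X,\mathcal M)$ is a finitely generated $A$-module.
\end{lemma}
\begin{proof}
Suppose $\mathcal M$ is generated in degrees $\le t$. Choose $e$ such that $\mathcal M_{\le t}\{t\}(e)$ is globally generated, and put $F=H^0(\mathcal M_{\le t}(e))$. A functor of degree $\le t$ that vanishes on $k^t$ is zero, so $\cO(-e)\otimes A\otimes F\to\mathcal M$ is onto. The source has finitely generated cohomology, and the kernel is locally finitely generated. Now use descending induction on $i$.
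\end{proof}

\subsection{Frobenius flags}\label{ss:flags}
Let $E^{(i)}\subset B_{p^i}$ be the span of the $p^i$-th powers of elements of $E$. Given a type $\bq$, put $d_i=\#\{a:q_a\le p^i\}$. A \emph{Frobenius flag} of type $\bq$ over a $k$-scheme is a sequence of rank $d_i$ subbundles $U_i\subset\cO\otimes E^{(i)}$ such that $U_{i+1}$ contains the $p$-th powers of local sections of $U_i$.

These $p$-th powers span a subbundle of rank $d_i$. So Frobenius flags are represented by a finite tower of Grassmann bundles, which we call $Y_\bq$. Let $\cA$ be the quotient of $\cO\otimes A$ by the ideal generated by all $U_i\otimes\bV^{(i)}$, where $\bV^{(i)}$ is the Frobenius twist. Put $\cC=\cA\{1\}$. Then $\cA\{n\}=\cC^{\otimes n}$.

At a point with values in a perfect field $K$, the $p^i$-th roots of the $U_i$ form a flag in $K\otimes E$. The fibre of $\cC$ is therefore $K[z_1,\dots,z_d]/(z_a^{q_a})$ in a suitable basis. Its Hilbert function $h_\bq$ has generating series $\prod_a(1-t^{q_a})/(1-t)^d$. If $\bq'<\bq$ first differ at position $a$, then
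\begin{equation}\label{eq:hilb}
h_{\bq'}(j)<h_\bq(j)\qquad\text{for }j=q'_a.
\end{equation}
In particular, $h_\bq$ determines $\bq$.

Fix a basis $x_1,\dots,x_d$ of $E$. For $\sigma\in\mathfrak S_d$, let $W_\bq^\sigma\subset B$ be the span of the monomials $\prod_ax_{\sigma(a)}^{e_a}$ with $e_a<q_a$ for all $a$.

\begin{lemma}\label{lem:charts}
The variety $Y_\bq$ is covered by open sets $Y_\bq^\sigma$ over which $\cO\otimes W_\bq^\sigma\to\cC$ is an isomorphism. In particular, each $\cC_j$ is a vector bundle.
\end{lemma}
\begin{proof}
Let $Y_\bq^\sigma$ be the locus where each $U_i$ is complementary to the span of the $x_{\sigma(b)}^{p^i}$ with $b>d_i$. These open sets cover, by Gaussian elimination at geometric points. On $Y^\sigma_\bq$, for $q_a<\infty$, the element $x_{\sigma(a)}^{q_a}$ equals in $\cC$ a combination of the $x_{\sigma(b)}^{q_a}$ with $b>a$. Induction on the lexicographic order of monomials shows that the map is onto. It is bijective on fibres by comparing Hilbert functions, and so it is injective because $Y_\bq$ is reduced.
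\end{proof}

The diagonal $k\to k^2$ induces a comultiplication $B\to B\otimes B$ for which $E$ is primitive. The following standard fact identifies the homogeneous Hopf ideals.

\begin{lemma}\label{lem:hopf}
For any field extension $K/k$, a proper homogeneous Hopf ideal $I\subset K\otimes B$ is generated by a Frobenius flag.
\end{lemma}
\begin{proof}
The spaces $U_i=I\cap(K\otimes E^{(i)})$ form a Frobenius flag. Let $I'$ be the ideal they generate. To prove $I=I'$ we may assume $K$ is perfect, so that the quotient by $I'$ is $K[z]/(z_a^{q_a})$. A nonzero element of least degree in $I/I'$ would be primitive. Comparing binomial coefficients shows that the primitive elements of this quotient are spanned by the $z_a^{p^i}$. So the element would lift to some $U_i$, a contradiction.
\end{proof}

\subsection{Brackets}\label{ss:brackets}
For $w_1,\dots,w_r\in B$, put
\[
[w_1,\dots,w_r]=\sum_{\sigma\in\mathfrak S_r}\operatorname{sgn}(\sigma)\,w_{\sigma(1)}\boxtimes\dots\boxtimes w_{\sigma(r)}\in B^{\otimes r}.
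\]
This bracket vanishes in a fibre of $\cC^{\otimes r}$ exactly when the $w_a$ are linearly dependent in that fibre of $\cC$.

Choose $m\ge1$ at least as large as every finite $q_a$, and let $\rho$ be the rank of $\cC_{\le m}$. The map $(\cO\otimes E^{(i)})/U_i\to\cC_{p^i}$ is injective on fibres, so $\cC_{\le m}$ determines the flag over any base. The map from $Y_\bq$ to the Grassmannian of quotients of $B_{\le m}$ is thus a proper monomorphism, hence a closed embedding.

Put $\cO(1)=\det\cC_{\le m}$, viewed as a line subbundle of $\cC^{\otimes\rho}$. Let $P\subset B^{\otimes\rho}$ be the span of the brackets of $\rho$ elements of $B_{\le m}$. The elements of $P$ map to the Pl\"ucker linear forms, and $\boxtimes$-products of $e$ of them map to their products in $H^0(\cO(e))$.

\section{The $\GL$-spectrum}

\begin{proof}[Proof of Theorem~\ref{A}]
A tensor product of nonzero vectors over $\kappa(y)$ is nonzero, so $\fp_y$ is $\GL$-prime by Lemma~\ref{lem:disjoint}. For $y\in Y_\bq$, the number $h_\bq(j)$ is the largest $r$ such that some bracket of $r$ elements of $B_j$ lies outside $\fp_y$. So $\fp_y$ determines $\bq$. By \S\ref{ss:brackets} it also determines which forms in the Pl\"ucker coordinates vanish at $y$. Hence it determines $y$.

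Now let $\fp$ be any $\GL$-prime. For each $j$, choose a bracket $\delta_j=[w_{j,1},\dots,w_{j,r_j}]\notin\fp$ of elements of $B_j$, with $r_j\ge0$ maximal. (The empty bracket is $1\in B^{\otimes0}$.) Let $D$ be the set of $\boxtimes$-products of the $\delta_j$. It is disjoint from $\fp$.

In the Grassmannian of rank $r_j$ quotients of $B_j$, consider the affine chart on which the $w_{j,a}$ form a basis, and let $\Lambda_j$ be its coordinate ring. Put $\Lambda=\bigotimes_j\Lambda_j$, and let $Q$ be the free $\Lambda$-module on all the $w_{j,a}$. The tautological quotients give maps $\varphi\colon B^{\otimes n}\to Q^{\otimes n}$, where tensor powers of $Q$ are taken over $\Lambda$.

\emph{Step 1: $\ker\varphi\subset\fp$.} An element of $B_j^{\otimes n}$ killed by $\varphi$ is a multilinear form on $(B_j^*)^n$ that vanishes on a dense subset of the matrices of rank $\le r_j$. In every characteristic, the ideal of this variety is generated by the minors of size $r_j+1$ \cite[Theorem 2.11]{BV}. So the element is a combination of permutations of tensors $[b_0,\dots,b_{r_j}]\boxtimes g$, and these lie in $\fp$. On a general summand $B_{j_1}\otimes\dots\otimes B_{j_n}$, the map $\varphi$ is, up to permuting factors, a tensor product over $k$ of maps of this kind. Its kernel is the sum of the subspaces coming from their kernels, and the claim follows.

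\emph{Step 2: extending $\fp$.} For every $\lambda\in\Lambda$ there are $\delta\in D$ and $g$ with
\begin{equation}\label{eq:ratio}
\varphi(g)=\lambda\varphi(\delta).
\end{equation}
Indeed, such $\lambda$ form a subalgebra, and it contains the ratios of Pl\"ucker coordinates that generate each $\Lambda_j$. So for every $x\in Q^{\otimes n}$ we can write $x\boxtimes\varphi(\delta)=\varphi(f)$ for some $f$ and some $\delta\in D$. Declare that $x\in\tilde\fp_n$ if $f\in\fp$. This is independent of choices. For another pair $(\delta',f')$, Step 1 shows that $f\boxtimes\delta'$ is congruent modulo $\fp$ to a permutation of $f'\boxtimes\delta$, and $\fp$ is $\GL$-prime.

The following properties now pass from $\fp$ to $\tilde\fp$. Each $\tilde\fp_n$ is a multigraded subspace stable under permutations, and $x\boxtimes x'\in\tilde\fp$ if and only if $x\in\tilde\fp$ or $x'\in\tilde\fp$. Also $\varphi^{-1}(\tilde\fp)=\fp$. In particular, $\mathfrak n=\tilde\fp_0$ is a prime ideal of $\Lambda$, and $\mathfrak nQ^{\otimes n}\subset\tilde\fp_n$.

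\emph{Step 3: $\tilde\fp_n=\mathfrak nQ^{\otimes n}$.} We induct on $n$. Write a multihomogeneous $x\in\tilde\fp_n$ as $\sum_ax_a\boxtimes w_{j,a}$. Fix $a$, append the vectors $w_{j,b}$ with $b\ne a$, and antisymmetrize the last $r_j$ factors. This gives $x_a\boxtimes\varphi(\delta_j)\in\tilde\fp$. Hence $x_a\in\tilde\fp_{n-1}$, as needed.

\emph{Step 4: the Hopf ideal.} Let $K$ be the fraction field of $\Lambda/\mathfrak n$, let $C=K\otimes_\Lambda Q$, and let $J_n$ be the kernel of $K\otimes B^{\otimes n}\to C^{\otimes n}$. By Step 3, $\fp\{n\}=J_n\cap B^{\otimes n}$.

Let $\theta\colon B\to B^{\otimes n}$ be either multiplication by an element of $B$ (with $n=1$) or the comultiplication (with $n=2$). We claim that $\theta(J_1)\subset J_n$. Take $x=\sum\lambda_ib_i\in J_1$. After clearing denominators, \eqref{eq:ratio} gives $\delta$ and $g_i$ with $\varphi(g_i)=\lambda_i\varphi(\delta)$. Then $\sum b_i\boxtimes g_i\in\fp$. As $\fp$ is a $\GL$-stable ideal, $\sum\theta(b_i)\boxtimes g_i\in\fp$ too. Its image is that of $\theta(x)\boxtimes\delta$, and $\delta$ has nonzero image. This proves the claim.

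So $J_1$ is a proper homogeneous Hopf ideal. By Lemma~\ref{lem:hopf} it is a $K$-point of some $Y_\bq$, and $\fp=\fp_y$ for the underlying point $y$.
\end{proof}

\section{Generators for the derived category}

\subsection{Lowering the generation degree}

\begin{lemma}\label{lem:key}
Let $R$ be a quotient of $A$, let $L$ be irreducible of degree $t$, and let $M=(R\otimes L)/N$ with $N\ne0$. There is a nonzero $f\in R\{m\}$, for some $m$, such that $\mu_f(M)$ lies in a finitely generated submodule $M'\subset\Sh_mM$ generated in degrees $<t$.
\end{lemma}
\begin{proof}
The two projections of $U\oplus V$ induce
\[
\pi\colon R\{U\oplus V\}\otimes L\{U\oplus V\}\to R\{U\}\otimes L\{V\}.
\]
When $U=V$, the composite of $\pi$ with the map induced by the diagonal $V\to V\oplus V$ is the identity. So for some $m$, the subrepresentation $\pi(\Sh_mN)\subset R\{m\}\otimes L$ is nonzero. Since $\operatorname{End}(L)=k$, it contains $f\otimes L$ for some $f\ne0$.

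Write $\Sh_mL=L\oplus L'$. In degree $t$ we have
\[
(\Sh_m(R\otimes L))_t=(R\{m\}\otimes L)\oplus(\Sh_mR\otimes L')_t,
\]
and $\pi$ is the first projection. In other degrees $\pi$ vanishes. Hence $f\otimes L\subset\Sh_mN+\Sh_mR\otimes L'$.

Now $\Sh_mR$ is a quotient of $A\{m\}\otimes A$, so it is generated in degree zero. Thus $\Sh_mR\otimes L'$ is generated in degrees $<t$. Its image in $\Sh_mM$ contains $\mu_f(M)$, which is generated by the image of $f\otimes L$. Finitely many of the generators suffice to contain $\mu_f(M)$.
\end{proof}

\begin{proposition}\label{prop:devissage}
Let $\fa$ be a $\GL$-stable ideal. Let $\mathcal S$ be a class of finitely generated $A$-modules that contains $0$ and has the two-out-of-three property for short exact sequences. Suppose $\mathcal S$ contains $A/\fp\otimes L$ for all $\GL$-primes $\fp\supset\fa$ and all irreducible $L$. Then $\mathcal S$ contains every finitely generated module $M$ killed by $\fa$.
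\end{proposition}
\begin{proof}
By noetherian induction, we may assume that $\fa\ne A$ and that $\mathcal S$ contains every finitely generated module killed by an ideal strictly larger than $\fa$. If $\mathfrak b\mathfrak c\subset\fa$ with $\mathfrak b,\mathfrak c\supsetneq\fa$, then $\mathfrak cM$ and $M/\mathfrak cM$ lie in $\mathcal S$, and so does $M$. We may therefore assume that $\fa$ is $\GL$-prime. Put $R=A/\fa$.

We induct on the generation degree $t$ of $M$. After filtering $M$, we may assume $M=(R\otimes L)/N$ with $L$ irreducible of degree $t$. If $N=0$ then $M\in\mathcal S$. Otherwise Lemma~\ref{lem:key} gives an exact sequence of $R$-modules
\[
0\to\ker\mu_f\to M\to M'\to M'/\mu_f(M)\to0.
\]
The first term is killed by $\fa+\langle f\rangle\supsetneq\fa$. The last two are generated in degrees $<t$. All three lie in $\mathcal S$, and hence so does $M$.
\end{proof}

\begin{remark}
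Generation in degree one cannot simply be dropped. Let $R$ be the even part of $\Sym(\bV)$. For an $R$-module $M$, take the rank over $R\{n\}$ of the odd part of $M\{n\}$, for $n\gg0$. This invariant is additive. On each $R/\fp\otimes L$ it is a polynomial in $n$ without constant term, while on the odd part of $\Sym(\bV)$ it equals $1$. So Theorem~\ref{B}(a) fails for $R$.
\end{remark}

\subsection{Proof of Theorem~\ref{B}}
Part (a) is Proposition~\ref{prop:devissage} with $\fa=0$. For part (b), we compute $\Phi_\bq$ by \v Cech complexes. Lemma~\ref{lem:fg} shows that $\cT_\bq\subset\Db$.

\begin{proof}[Proof that the $\cT_\bq$ generate]
Let $\cT$ be the category they generate. By (a), it is enough to show that $A/\fp\otimes L\in\cT$ for each $\GL$-prime $\fp$. By noetherian induction and Proposition~\ref{prop:devissage}, we may assume that $\cT$ contains every finitely generated module killed by an ideal strictly larger than $\fp$.

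Write $\fp=\fp_y$ with $y\in Y_\bq$, and let $Z$ be the closure of $y$, with its reduced structure. Since $\cA|_Z$ is locally free, $\fp$ is the kernel of $A\to H^0(Z,\cA)$. So the cohomology modules of the cone of $A/\fp\to\Phi_\bq(\cO_Z)$ are $H^0(Z,\cA)/(A/\fp)$ and the $H^i(Z,\cA)$ with $i>0$. They are finitely generated and killed by $\fp$.

Choose $\delta\in P$ not vanishing at $y$. We claim that each homogeneous element $x$ of these modules is killed by $\mu_{\delta^{\boxtimes e}}$ for $e\gg0$. For $x\in H^i(Z,\cC^{\otimes n})$ with $i>0$, the map factors through a graded piece of $H^i(Z,\cC^{\otimes n}(e))$, and Serre vanishing applies. For $x\in H^0(Z,\cC^{\otimes n})$, restrict to the affine open set $\delta\ne0$. There $x=\sum(g_l/\delta^e)b_l$, with $g_l\in P^{\boxtimes e}$ and $b_l\in B^{\otimes n}$. So $\delta^{\boxtimes e}\boxtimes x$ is the image of $\sum g_l\boxtimes b_l$. This proves the claim.

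By Lemma~\ref{lem:disjoint} and finite generation, the cohomology of the cone is killed by $\fp+\langle\delta^{\boxtimes e}\rangle\supsetneq\fp$ for some $e$. Tensoring with $L$ gives $A/\fp\otimes L\in\cT$.
\end{proof}

\begin{proof}[Proof of semi-orthogonality]
Let $\bq'<\bq$, choose $j$ as in \eqref{eq:hilb}, and put $r=h_\bq(j)$. Let $N$ be a \v Cech complex for $\Phi_{\bq'}(\cF')\otimes L'$. It suffices to show that $\Hom(N,X[i])=0$ for all $i$ when $X=\Gamma(U,\cF\otimes\cA)\otimes L$ and $U$ is an affine open subset of some $Y_\bq^\sigma$.

Let $f$ be the bracket of a basis of $(W_\bq^\sigma)_j$. It vanishes on $Y_{\bq'}$, so $\mu_f$ is zero on $N$. On $U$ there is a linear map $\cC^{\otimes r}\to\cO$ sending $f$ to $1$. Together with the projection $\Sh_rL\to L$, this gives a left inverse to
\[
\mu_f\colon X\to\Sh_rX=\Gamma(U,\cF\otimes\cC^{\otimes r}\otimes\cA)\otimes\Sh_rL.
\]
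For any $\xi\colon N\to X[i]$ we have $\mu_f\circ\xi=\Sh_r(\xi)\circ\mu_f=0$. Hence $\xi=0$.
\end{proof}

\section{Betti tables}

Extension of scalars preserves $\beta_n(M)$ and $\type(M)$, so in this section we assume that $k$ is algebraically closed. We define $\beta_n$ for complexes using hyper-Tor. Since $k^n$ is a retract of $k^{n+1}$ and the Koszul complex is functorial, we have $\beta_n(M)\subset\beta_{n+1}(M)$.

\subsection{Difference operators}
For a graded subspace $W\subset B$ and a complex $M$, put
\[
\Delta_WM=\Cone(W\otimes M\to\Sh_1M),\qquad
\Delta_{W,j}M=\Cone(W_j\otimes M\to\Sigma_jM),
\]
where the maps send $w\otimes v$ to $\mu_w(v)$. These are triangulated functors, and $\Delta_W=\bigoplus_j\Delta_{W,j}$. We call the $\Delta_{W,j}$ \emph{elementary operators}.

Let $\mathcal E_W$ be the complex $[\cO\otimes W\to\cC]$ on $Y_\bq$. Let $\cF$ be a bounded complex of quasi-coherent sheaves, and $F$ a representation of finite length with $\Sh_1F=F\oplus F'$. Then
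\begin{equation}\label{eq:delta}
\Delta_W(\Phi_\bq(\cF)\otimes F)\cong(\Phi_\bq(\cF\otimes\mathcal E_W)\otimes F)\oplus(\Phi_\bq(\cF\otimes\cC)\otimes F').
\end{equation}
Taking the part of weight $j$ shows that an elementary operator preserves each $\cT_\bq$. It therefore commutes with $M\mapsto M_\bq$.

\begin{lemma}\label{lem:nil}
Let $\Theta_\bq$ be the composite of the $\Delta_{W_\bq^\sigma}$ over all $\sigma\in\mathfrak S_d$, in some fixed order. Every object of $\cT_\bq$ is killed by a power of $\Theta_\bq$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:charts}, the complex $\bigotimes_\sigma\mathcal E_{W_\bq^\sigma}$ is locally contractible. So by \eqref{eq:delta}, $\Theta_\bq$ takes $\Phi_\bq(\cF)\otimes F$ to a finite sum of objects of the same form in which $F$ has smaller degree. Thus each generator is killed by a power of $\Theta_\bq$. The objects with this property form a triangulated subcategory.
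\end{proof}

\begin{lemma}\label{lem:eigen}
Let $W=W_\bq^\sigma$, and let $X\in\Db$ satisfy $\Delta_WX=0$. Then each cohomology module of $X$ has a finite filtration by modules $A/\fp_y$ with $y\in Y_\bq(k)$. In particular, $X\in\cT_\bq$.
\end{lemma}
\begin{proof}
Let $N\ne0$ be a cohomology module. Since $\Sh_1$ is exact, $W\otimes N\to\Sh_1N$ is an isomorphism. By iteration, multiplication gives $W^{\otimes n}\otimes N_0\cong N\{n\}$ for all $n$.

Choose a basis $(w_\alpha)$ of $W$. For $b\in B$, define endomorphisms $\tau_\alpha(b)$ of the finite-dimensional space $N_0$ by $bv=\sum_\alpha w_\alpha\tau_\alpha(b)v$ in $N\{1\}$. Expanding $(b\boxtimes b')v\in N\{2\}$ in the two possible orders shows that all these endomorphisms commute. Let $v$ be a common eigenvector, and write $Av\cong A/\fa$.

Then $W^{\otimes n}\to(A/\fa)\{n\}$ is bijective for all $n$. So $C=B/\fa\{1\}$ has Hilbert function $h_\bq$, and $(A/\fa)\{n\}=C^{\otimes n}$. The case $n=2$ shows that $\fa\{1\}$ is a Hopf ideal. By Lemma~\ref{lem:hopf}, $\fa=\fp_y$ for some $y\in Y_\bq(k)$. Also $\Delta_W(N/Av)=0$, so we conclude by induction on $\dim N_0$. The last assertion holds because $A/\fp_y=\Phi_\bq(\kappa(y))$.
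\end{proof}

\begin{proposition}\label{prop:isolate}
Let $\bq\in\type(M)$. There are a composite $\Psi$ of elementary operators and a permutation $\sigma$ such that $X=\Psi M$ is nonzero and $\Delta_{W_\bq^\sigma}X=0$.
\end{proposition}
\begin{proof}
Suppose $\bq'\ne\bq$ also lies in $\type(M)$. Some power $\Theta_{\bq'}^e$ kills $M_{\bq'}$, and this power is a direct sum of composites of elementary operators. By Lemma~\ref{lem:eigen}, no $\Delta_{W_{\bq'}^\sigma}$ kills a nonzero object of $\cT_\bq$, because $\cT_\bq\cap\cT_{\bq'}=0$. Choosing one factor at a time, we find a summand of $\Theta_{\bq'}^e$ that does not kill $M_\bq$. Applying it to $M$ removes the type $\bq'$, keeps $\bq$, and adds no new type. So we may assume $0\ne M\in\cT_\bq$.

Now apply the factors of a large power of $\Theta_\bq$ in turn. By Lemma~\ref{lem:nil}, there is a last nonzero result, and it is killed by some $\Delta_{W_\bq^\sigma}$. It is a direct sum of objects $\Psi M$, and any nonzero one will do.
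\end{proof}

\begin{lemma}\label{lem:transfer}
Each point of $\beta_n(\Delta_{W,j}M)$ lies within distance $j+1$ of $\beta_{n+1}(M)$.
\end{lemma}
\begin{proof}
We have $\beta_n(\Delta_{W,j}M)\subset\beta_n(\Sigma_jM)\cup(\beta_n(M)+(1,0))$, so it is enough to treat $\Sigma_jM$. Let $G$ be the Koszul complex of $M\{1+n\}$ on the variables of the last $n$ columns, in degree $l$ with respect to those columns. It is a complex of nonnegatively graded $B$-modules, and $H_i(G)_j=\Tor_i((\Sigma_jM)\{n\},k)_l$.

Filtering $B$ by degree shows that if $H_i(G)_j\ne0$, then $H_i(G\otimes^{\mathrm L}_Bk)_{j'}\ne0$ for some $0\le j'\le j$. This gives $(i,l+j')\in\beta_{n+1}(M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
For $y\in Y_\bq(k)$ with fibre $C$, the algebra $\Tor^B(C,k)$ is an exterior algebra on generators of bidegree $(1,q_a)$, one for each finite $q_a$. By the K\"unneth formula, the Tor of $A/\fp_y$ over $A\{n\}$ is its $n$-th tensor power, and so is supported in $n\Pi_\bq$.

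\begin{proof}[Proof of the upper bound]
By Theorem~\ref{B}(b), it suffices to show that $\beta_n(\Phi_\bq(\cF)\otimes L)$ lies within bounded distance of $n\Pi_\bq$. Let $\mathcal K=\bigwedge^\bullet E\otimes\cC$ be the Koszul complex. The Tor in question is the hypercohomology of $\cF\otimes\mathcal K^{\otimes n}$, tensored with $L\{n\}$.

In each internal degree, $\mathcal K^{\otimes n}$ is a bounded complex of vector bundles. Near a closed point it is homotopy equivalent to a complex whose terms occur only where its fibre has homology. So the homology sheaves of $\cF\otimes\mathcal K^{\otimes n}$ have bidegrees in $n\Pi_\bq$. Taking cohomology on $Y_\bq$ moves $i$ by at most $\dim Y_\bq$, and tensoring with $L\{n\}$ moves $j$ by $\deg L$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Fix $\bq\in\type(M)$, and take $X=\Psi M$ from Proposition~\ref{prop:isolate}. By Lemma~\ref{lem:transfer}, it is enough to show that every point of $n\Pi_\bq$ lies within bounded distance of $\beta_n(X)$.

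Let $q_1,\dots,q_c$ be the finite entries of $\bq$. For $0\le e\le c$, put
\[
v_e=(e,\ q_1+\dots+q_e),\qquad v'_e=(e,\ q_{c-e+1}+\dots+q_c).
\]
These points trace the two boundary paths of $\Pi_\bq$ from $v_0$ to $v_c$. So $\Pi_\bq$ is the union of the convex hull of the $v_e$ and the convex hull of the $v'_e$. By rounding, each point of $n\Pi_\bq$ is within bounded distance of a sum of $n$ of the $v_e$, or of a sum of $n$ of the $v'_e$.

Consider a sum $(i,j)=v_{e_1}+\dots+v_{e_n}$. Let $\omega\in\mathbf N^n$ be the torus weight whose $b$-th entry is the second coordinate of $v_{e_b}$. In internal degree $q_1+\dots+q_e$, the largest homological degree in which $\Tor^B(C,k)$ is nonzero is $e$. Hence, for every $y\in Y_\bq(k)$, the largest homological degree in which the Tor of $A/\fp_y$ has a nonzero $\omega$-weight space is $i$.

Let $s$ be the largest integer with $H_s(X)\ne0$. By Lemma~\ref{lem:eigen}, there is a map $(A/\fp_y)[s]\to X$ whose cone is an iterated extension of objects $(A/\fp_{y'})[s']$ with $s'\le s$. This cone has no $\Tor_{i+s+1}$ in weight $\omega$. So the map is injective on $\Tor_{i+s}$ in that weight, and $(i+s,j)\in\beta_n(X)$.

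For a sum of the $v'_e$, the integer $i$ is instead the smallest homological degree in the corresponding weight. Take $s$ minimal with $H_s(X)\ne0$, and use the map $X\to(A/\fp_y)[s]$ given by the last quotient of the filtration. It is surjective on $\Tor_{i+s}$ in that weight, so again $(i+s,j)\in\beta_n(X)$.
\end{proof}

The formulas for $\reg$ and $\pd$ follow by maximizing $j-i$ and $i$ over each $\Pi_\bq$.

\section{Failure of eventual linearity}

In this section $k$ is an infinite field of any characteristic, and we keep the notation of Theorem~\ref{D}.

\subsection{Line bundles on a rational curve}
Choose distinct $a_0,\dots,a_g\in k$. Let $X$ be the projective curve obtained from $\mathbf P^1$ by gluing these points together. Its functions are those taking equal values at all the $a_i$. For $\gamma\in(k^\times)^{g+1}$, let $\cO(e;\gamma)$ be the line bundle on $X$ consisting of the sections $s$ of $\cO_{\mathbf P^1}(e\cdot\infty)$ with $(s(a_i))_i\in k\gamma$. Under tensor product the degrees $e$ add and the vectors $\gamma$ multiply. Put $\lambda_i=\prod_{j\ne i}(a_i-a_j)^{-1}$.

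\begin{lemma}\label{lem:curve}
Let $\cL=\cO(e;\gamma)$.
\begin{enumerate}
\item[(a)] If $e<0$, then $H^0(\cL)=0$ and $H^1(\cL)\ne0$. If $e\ge g$, then $H^1(\cL)=0$.
\item[(b)] If $e=g-1$, then $h^0(\cL)=h^1(\cL)$. This number is $1$ if $\sum\lambda_i\gamma_i=0$, and $0$ otherwise.
\item[(c)] If $\cL$ and $\cL'=\cO(e';\gamma')$ have degree at least $2g+1$, then they are globally generated and $H^0(\cL)\otimes H^0(\cL')\to H^0(\cL\otimes\cL')$ is onto.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $\cL$ is the kernel of a surjection from the pushforward of $\cO_{\mathbf P^1}(e)$ to $k^{g+1}/k\gamma$. So $\chi(\cL)=e+1-g$. Evaluation $k[z]_{\le e}\to k^{g+1}$ is onto for $e\ge g$. For $e=g-1$ it is injective with image $\{\sum\lambda_is_i=0\}$, by Lagrange interpolation. This gives (a) and (b).

For (c), put $\pi=\prod(z-a_i)$, and let $s,s'$ be the polynomials of degree $\le g$ with values $\gamma,\gamma'$. Then $H^0(\cL)=ks\oplus\pi k[z]_{\le e-g-1}$, which generates $\cL$. The image of the multiplication map contains $ss'$, $\pi^2k[z]_{\le e+e'-2g-2}$ and $\pi sk[z]_{\le e'-g-1}$. These span $H^0(\cL\otimes\cL')$, because $s$ is a unit modulo $\pi$ and $e'-g-1\ge g$.
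\end{proof}

\subsection{Proof of Theorem~\ref{D}}
Define
\begin{align*}
\cF&=\cO(g-1;(\alpha_i/\lambda_i)_i),&\cN&=\cO(0;(t_i)_i),\\
\cL_2&=\cO(2g+1;(1,\dots,1)),&\cL_1&=\cL_2^{q-1}\otimes\cN^{-1}.
\end{align*}
By Lemma~\ref{lem:curve}(b), $h^0(\cF\otimes\cN^n)=h^1(\cF\otimes\cN^n)=\epsilon_n$. In particular $\cF$ has no cohomology. Put
\[
\cC=\Sym(\cL_1\oplus\cL_2)/(\cL_2^q),\qquad M\{n\}=H^0(X,\cF\otimes\cC^{\otimes n}).
\]
Let $E$ be a finite-dimensional space with a surjection $\cO_X\otimes E\to\cL_1\oplus\cL_2$, and let $B=\Sym(E)$. Since $X$ is projective, $M\{n\}$ is a finitely generated graded $B^{\otimes n}$-module.

\begin{proposition}\label{prop:example}
For $n\ge1$, the module $M\{n\}$ has depth $n+1-\epsilon_n$ and regularity $(q-1)n+\epsilon_n$.
\end{proposition}
\begin{proof}
Let $\fm$ be the irrelevant ideal of $B^{\otimes n}$. Locally on $X$ we have $\cC^{\otimes n}=\cO[x_1,y_1,\dots,x_n,y_n]/(y_1^q,\dots,y_n^q)$, and $\fm$ generates the ideal of all the variables. So the local cohomology of $\cC^{\otimes n}$ is concentrated in cohomological degree $n$, where it equals $\mathcal D^{\otimes n}$ for
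\[
\mathcal D=\bigoplus_{a\ge1,\ 0\le b<q}\cL_1^{-a}\otimes\cL_2^b.
\]
The summand indexed by $(a,b)$ has internal degree $b-a$. By Lemma~\ref{lem:curve}, $H^1(X,\cF\otimes\cC^{\otimes n})=0$. Interchanging the \v Cech complexes for $X$ and for $\fm$ therefore gives
\[
H^{n+i}_\fm(M\{n\})=H^i(X,\cF\otimes\mathcal D^{\otimes n})\qquad\text{for all }i.
\]

The top internal degree of $\mathcal D^{\otimes n}$ is $(q-2)n$, and the piece in that degree is $\cN^n$. Each lower piece is a nonzero sum of bundles $\cN^n\otimes\cL_1^{-a}\otimes\cL_2^{-b}$ with $a,b\ge0$ and $a+b>0$. After tensoring with $\cF$ these have negative degree, so they have $H^0=0$ and $H^1\neq0$.

Thus $H^n_\fm(M\{n\})$ has dimension $\epsilon_n$ and sits in degree $(q-2)n$. The module $H^{n+1}_\fm(M\{n\})$ is nonzero, with top degree $(q-2)n-1+\epsilon_n$. All other local cohomology vanishes. The depth and regularity can be read off from this.
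\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Take $E=H^0(\cL_1)\oplus H^0(\cL_2)$ and $F=H^0(\cF\otimes\cL_1)\oplus H^0(\cF\otimes\cL_2)$. By Lemma~\ref{lem:curve}(c), $M\{n\}$ is generated by its degree one part $F\otimes k^n$. So the square-zero extension $B^{\otimes n}\oplus M\{n\}$ is a quotient $R_n/I_n$ of $R_n=\Sym((E\oplus F)\otimes k^n)$. Here $c=\dim E+\dim F$, which is $12$ when $g=1$ and $q=2$.

The construction is compatible with permutations of the columns, and adding a column induces an injection on the quotient rings. Hence the $I_n$ are the truncations of a symmetric ideal $I$.

Since $R_n/I_n$ is finite over $B^{\otimes n}$, its local cohomology may be computed over that ring. The summand $B^{\otimes n}$ has regularity $0$ and depth at least $n+1$. So $R_n/I_n$ has the depth and regularity given by Proposition~\ref{prop:example}. The Auslander--Buchsbaum formula gives the projective dimension, proving (a).

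Now suppose $q=p^r$. Then $\cC^{\otimes n}$ is the value on $k^n$ of the functor
\[
V\mapsto\Sym((\cL_1\oplus\cL_2)\otimes V)/(\cL_2^q\otimes V^{(r)}).
\]
So the whole construction is $\GL$-equivariant, and $I$ is $\GL$-stable. Finally, a globally generated bundle of rank two on a curve is generated by three general sections. We may therefore take $E$ of any dimension $d\ge3$ in Proposition~\ref{prop:example}. The resulting $A$-module $M$ is finitely generated by Lemma~\ref{lem:fg}, which proves (b).
\end{proof}

\end{document}
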